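# Ball coverings under all renormings: a characterization, and two problems on scattered compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every equivalent norm on a Banach space has the ball-covering property if and only if the space contains no uncountable basic sequence. This removes the differentiability hypothesis from a theorem of Liu, Shen and Smith. We show that their other hypothesis, the countable separation property, is not necessary either. We also solve both of their open problems in ZFC. There is a separable scattered compact space $K$ such that $C(K)$ has an equivalent norm without the ball-covering property. There is another such that every equivalent norm on $C(K)$ has the ball-covering property, but none is Gâteaux smooth.

## 1. Introduction

Banach spaces are real, compact spaces are Hausdorff, and all results are in ZFC.

A norm has the *ball-covering property* (BCP) if its unit sphere is covered by countably many open balls that miss the origin. A Banach space $X$ has the *renorming-stable* BCP (RBCP) if every equivalent norm on $X$ has the BCP.

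A subset of $X^*$ is *total* if it separates the points of $X$. A linear subspace $F\subseteq X^*$ is *norming* if $x\mapsto\sup\{f(x):f\in F,\ \|f\|\le1\}$ is an equivalent norm. The space $X$ has the *countable separation property* (CSP) of Talponen [14] if every total subset of $X^*$ has a countable total subset.

A family $(y_\alpha)_{\alpha<\omega_1}$ of nonzero vectors is an *$\omega_1$-basic sequence*, with constant $C$, if
$$\Big\|\sum_{\alpha<\beta}a_\alpha y_\alpha\Big\|\le C\Big\|\sum_{\alpha<\omega_1}a_\alpha y_\alpha\Big\|\tag{1}$$
for all finitely supported $(a_\alpha)$ and all $\beta<\omega_1$. The absence of such sequences is the Kunen–Shelah property $\mathrm{KS}_0$ of [7].

### Previous results

A space has *some* equivalent norm with the BCP exactly when its dual is weak\*-separable [1, 3, 5]. The space $\ell_\infty$ fails the RBCP [2], as does every space containing $\ell_1(\omega_1)$ [4]. Cheng, Kato and Zhang asked whether the RBCP implies separability. Liu, Shen and Smith [12] showed that it does not. Their main theorem is, to my knowledge, the best known sufficient condition.

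> **Theorem** [12, Theorem 2.2]. Every Gâteaux differentiability space with the CSP has the RBCP.

They posed two problems.

* **[12, Problem 4.1].** Is there, in ZFC, a separable scattered compact $K$ such that $C(K)$ has no equivalent Fréchet smooth norm? Can $C(K)$ also have the RBCP? Can "Fréchet" be replaced by "Gâteaux"? For the Fréchet version, a consistent example is the space of Brech and Koszmider; see [12, Example 3.7]. Haydon's ZFC examples without Gâteaux smooth norms [8, 9] have nonseparable $K$.
* **[12, Problem 4.2].** Does $C(K)$ have the RBCP whenever $K$ is separable, scattered and compact? As a special case, is there a compactification $H$ of $\omega$ with remainder $[0,\omega_1]$ such that $C(H)$ fails the RBCP?

### New results

**Theorem A.** *For a Banach space $X$, the following are equivalent.*

1. *$X$ has the RBCP.*
2. *$X$ contains no $\omega_1$-basic sequence.*
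3. *Every norming subspace of $X^*$ has a countable total subset.*

*In particular, the CSP alone implies the RBCP.*

The next theorem shows that the RBCP is strictly weaker than the CSP. It also settles the special case of Problem 4.2.

**Theorem B.** *Let $H$ be any compactification of $\omega$ with remainder $[0,\omega_1]$, and let $K$ be the one-point compactification of $\omega\times H$. Then $C(H)$ and $C(K)$ have the RBCP, but $C(K)$ fails the CSP.*

For a nonempty compact space $L$, let $L^\sharp$ be the one-point compactification of the disjoint sum $\bigsqcup_{n\ge1}L^n$.

**Theorem C.** *If $L$ is not countably tight, then $C(L^\sharp)$ fails the RBCP. If $L$ is scattered, then $C(L^\sharp)$ has the RBCP if and only if $L$ is separable and countably tight. In particular, for $H$ as in Theorem B, the space $H^\sharp$ is separable and scattered, and $C(H^\sharp)$ fails the RBCP.*

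Thus Problem 4.2 has a negative answer. All three questions of Problem 4.1 have positive answers.

**Theorem D.** *There is a separable, scattered, countably tight compact space $K$ such that $C(K)$ has the RBCP and admits no equivalent Gâteaux smooth norm.*

### Results quoted without proof

Besides textbook facts, we use the following.

* **(Q1)** [14] The following spaces have the CSP:
  * spaces with Corson's property (C) and weak\*-separable dual;
  * $C(K)$, for $K$ separable, scattered and countably tight;
  * $X^*$, for $X$ separable and not containing $\ell_1$.
* **(Q2)** [11, Theorem 2.1] The supremum norm of $C(K)$ has the BCP if and only if $K$ has a countable $\pi$-base. In that case $K$ is separable.
* **(Q3)** (Arhangel'skiĭ; Malykhin; see [10]) A compact space that is not countably tight contains a *free sequence* $(p_\beta)_{\beta<\omega_1}$: for each $\alpha<\omega_1$, the sets $\{p_\beta:\beta<\alpha\}$ and $\{p_\beta:\beta\ge\alpha\}$ have disjoint closures. Finite products of countably tight compact spaces are countably tight.
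* **(Q4)** There is a compactification of $\omega$ with remainder $[0,\omega_1]$ [6]. If $T$ is a Hausdorff tree of cardinality at most $\mathfrak c$ with no uncountable chain, then its one-point compactification is the remainder of a scattered, countably tight compactification of $\omega$ [12, Corollary 3.5].

## 2. Proof of Theorem A

The seminorm in the next lemma was considered by Talponen [14] for general decreasing chains of subspaces. For the tails of a basic sequence, it is an equivalent norm on the whole ambient space.

**Lemma 1.** *Let $(y_\alpha)_{\alpha<\omega_1}$ be an $\omega_1$-basic sequence in $X$ with constant $C$. Put*
$$Z_\beta=\overline{\operatorname{span}}\{y_\alpha:\alpha\ge\beta\},\qquad |x|=\sup_{\beta<\omega_1}\operatorname{dist}(x,Z_\beta).$$

*(a) For all $x\in X$, we have $|x|\le\|x\|\le(2C+1)|x|$.*

*(b) For each separable subspace $E\subseteq X$ there is $\beta<\omega_1$ such that $\|z\|\le(4C+2)\operatorname{dist}(z,E)$ for all $z\in Z_\beta$.*

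*Proof.* (a) Clearly $|\cdot|$ is a seminorm and $|x|\le\|x\|$. Let $z$ be a finite linear combination of the $y_\alpha$, and let $\beta$ exceed all the indices used. By (1), $\|z\|\le C\operatorname{dist}(z,Z_\beta)$. By continuity, $\|z\|\le C|z|$ for all $z\in Z_0$. Hence, for $x\in X$ and $z\in Z_0$,
$$\|x\|\le C|z|+\|x-z\|\le C|x|+(C+1)\|x-z\|.$$
Take the infimum over $z$ and use $\operatorname{dist}(x,Z_0)\le|x|$.

(b) For fixed $x$, the map $\beta\mapsto\operatorname{dist}(x,Z_\beta)$ is nondecreasing on $\omega_1$, so it is eventually constant. Applying this to a countable dense subset of $E$, we find $\beta$ such that $|x|=\operatorname{dist}(x,Z_\beta)$ for all $x\in E$. For $x\in E$ and $z\in Z_\beta$ we then have
$$|z|\le|z-x|+|x|\le2\|z-x\|.$$
Now apply (a). ∎

**(2)⇒(1).** We use a transfinite form of Mazur's construction. Its first step is the description of the BCP by Birkhoff–James orthogonality, for which see [13].

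Suppose that an equivalent norm $\|\cdot\|$ fails the BCP. Let $E\ne\{0\}$ be a separable subspace, and let $(x_n)$ be dense in $E\setminus\{0\}$. The balls $B(x_n,\|x_n\|)$ miss the origin, so some unit vector $y$ lies in none of them. By density and homogeneity,
$$\|x+ay\|\ge\|x\|\qquad(x\in E,\ a\in\mathbb R).$$
For $E=\{0\}$, any unit vector has this property.

Recursively choose such a unit vector $y_\beta$ for $E=\operatorname{span}\{y_\alpha:\alpha<\beta\}$, for every $\beta<\omega_1$. Deleting the last term of a finite linear combination of these vectors never increases its norm. So (1) holds with $C=1$. The sequence is then $\omega_1$-basic for the original norm too.

**(1)⇒(3).** Let $F$ be norming, and put $N(x)=\sup\{f(x):f\in F\cap B_{X^*}\}$. Cover the unit sphere of $N$ by balls $B_N(x_n,r_n)$ with $r_n\le N(x_n)$. Choose a countable $F_0\subseteq F\cap B_{X^*}$ such that $N(x_n)=\sup_{f\in F_0}f(x_n)$ for every $n$.

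If $N(y)=1$ and $F_0$ annihilates $y$, then
$$N(x_n-y)\ge\sup_{f\in F_0}f(x_n)\ge r_n$$
for all $n$, so $y$ is not covered. Hence $F_0$ is total.

**(3)⇒(2).** Suppose that $X$ contains an $\omega_1$-basic sequence. In the notation of Lemma 1, $F=\bigcup_\beta Z_\beta^\perp$ is a linear subspace of $X^*$. By the Hahn–Banach theorem,
$$\sup\{f(x):f\in F\cap B_{X^*}\}=|x|.$$
So $F$ is norming by Lemma 1(a). Every countable subset of $F$ lies in some $Z_\beta^\perp$ and therefore annihilates $y_\beta$. Thus (3) fails.

Finally, norming subspaces are total, so the CSP implies (3). ∎

**Corollary 2.**

*(a) The RBCP passes to closed subspaces. A space has the RBCP if all its closed subspaces of density $\aleph_1$ do.*

*(b) A space with property (C) has the RBCP if and only if its dual is weak\*-separable. If $C(K)$ has property (C), then it has the RBCP if and only if $K$ is separable.*

*(c) A dual space $X^*$ has the RBCP if and only if $X$ is separable and contains no copy of $\ell_1$.*

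*Proof.* Part (a) follows from condition (2). Part (b) follows from Theorem A, (Q1) and (Q2).

In (c), sufficiency follows from (Q1). Conversely, suppose that $X^*$ has the RBCP. The norming subspace $X\subseteq X^{**}$ has a countable total subset. Its span is dense in $X$, so $X$ is separable. If $X$ contained $\ell_1$, then $\ell_\infty$ would be a quotient of $X^*$. The space $\ell_\infty$ contains $\ell_1(\omega_1)$, and any bounded lifting of the unit vector basis of $\ell_1(\omega_1)$ is equivalent to that basis. This contradicts condition (2). ∎

Part (b) removes the differentiability hypothesis from [12, Corollaries 2.3 and 2.4]. In contrast with (a), the BCP itself does not pass even to $1$-complemented subspaces [11].

## 3. Proof of Theorem B

We first give a criterion that needs no tightness assumption.

**Proposition 3.** *Let $K$ be a separable compact space and $R\subseteq K$ a closed set with $K\setminus R$ countable. If every finite Radon measure on $R$ has metrizable support, then $C(K)$ has the RBCP.*

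*Proof.* The restriction map $q:C(K)\to C(R)$ has the separable kernel $E=C_0(K\setminus R)$, and $\|qz\|=\operatorname{dist}(z,E)$.

Suppose that $C(K)$ contains an $\omega_1$-basic sequence $(y_\alpha)$ with constant $C$. By Lemma 1(b), there are $\beta$ and $M$ such that $\|z\|\le M\|qz\|$ on $Z_\beta$. Let $(k_n)$ be dense in $K$. By the Hahn–Banach theorem, there are Radon measures $\nu_n$ on $R$ such that
$$\|\nu_n\|\le M,\qquad z(k_n)=\int_R z\,d\nu_n\quad(z\in Z_\beta).$$

The support $S$ of $\sum_n2^{-n}|\nu_n|$ is metrizable. For $z\in Z_\beta$,
$$\|z\|=\sup_n|z(k_n)|\le M\,\|z|_S\|.$$
So $Z_\beta$ embeds in the separable space $C(S)$. This is impossible, since by (1) the vectors $y_\alpha/\|y_\alpha\|$ are $1/C$-separated. Theorem A completes the proof. ∎

Write $H=D\sqcup[0,\omega_1]$, where $D$ is the countable dense set of isolated points. Let $I$ be the countably infinite set of finite sequences in $D$. We identify $K$ with the one-point compactification of $I\times H$.

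**The RBCP.** Both $H\setminus D$ and $K\setminus(I\times D)$ are scattered compact spaces in which countable sets have countable closures. Radon measures on scattered compact spaces are purely atomic. Hence on these two spaces they have countable, and so metrizable, supports. By Proposition 3, $C(H)$ and $C(K)$ have the RBCP.

**Failure of the CSP.** For $\alpha<\omega_1$, choose a continuous $f_\alpha:H\to[0,1]$ that equals $0$ on $[0,\alpha]$ and $1$ on $[\alpha+1,\omega_1]$. For $s=(d_1,\dots,d_n)\in I$, put $g_\alpha(s)=\prod_if_\alpha(d_i)$, with $g_\alpha(\varnothing)=1$. Fix a strictly positive $w\in c_0(I)$. Define $v_\alpha\in C(K)$ and $v_\alpha^*\in C(K)^*$ by
$$v_\alpha(s,x)=w_s\,g_\alpha(s)f_\alpha(x),\qquad v_\alpha(\infty)=0,\qquad v_\alpha^*(z)=\frac{z(\varnothing,\alpha+1)-z(\varnothing,\alpha)}{w_\varnothing}.$$
Then $v_\alpha^*(v_\gamma)=\delta_{\alpha\gamma}$.

Let $V$ be the closed span of the $v_\alpha$. The following identities hold for each $z=v_\gamma$, and hence for all $z\in V$:
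$$z(s,0)=0,\qquad z(s,\alpha+1)-z(s,\alpha)=w_s\,g_\alpha(s)\,v_\alpha^*(z),\tag{2}$$
$$\frac{z(s,d)}{w_s}=\frac{z(s^\frown d,\omega_1)}{w_{s^\frown d}}\qquad(d\in D).\tag{3}$$

Suppose that $z\in V$ is annihilated by every $v_\alpha^*$. By (2), continuity and transfinite induction, $z$ vanishes on $I\times[0,\omega_1]$. By (3), it vanishes on $I\times D$ too. So $z=0$.

It follows that $V^\perp\cup\{v_\alpha^*:\alpha<\omega_1\}$ is total over $C(K)$. Each of its countable subsets annihilates some $v_\gamma$. So $C(K)$ fails the CSP. ∎

The proof shows that $V$ has an uncountable Markushevich basis but contains no uncountable basic sequence. In the terminology of [7], $\mathrm{KS}_0$ does not imply $\mathrm{KS}_1$.

## 4. Proof of Theorem C

Suppose that $L$ is not countably tight, and take a free sequence $(p_\beta)_{\beta<\omega_1}$ from (Q3). For $L=H$ one can simply take $p_\beta=\beta$. Urysohn's lemma gives continuous functions $f_\alpha:L\to[0,1]$ with
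$$f_\alpha(p_\beta)=0\quad(\beta\le\alpha),\qquad f_\alpha(p_\beta)=1\quad(\beta>\alpha).$$
Define nonzero functions $y_\alpha\in C(L^\sharp)$ by
$$y_\alpha(x_1,\dots,x_n)=2^{-n}\prod_{i=1}^nf_\alpha(x_i),\qquad y_\alpha(\infty)=0.$$

Appending the coordinate $p_\beta$ truncates linear combinations at $\beta$. Precisely, for finitely supported $(a_\alpha)$,
$$\sum_{\alpha<\beta}a_\alpha y_\alpha(x_1,\dots,x_n)=2\sum_{\alpha<\omega_1}a_\alpha y_\alpha(x_1,\dots,x_n,p_\beta).$$
Taking suprema gives (1) with $C=2$. By Theorem A, $C(L^\sharp)$ fails the RBCP.

Now let $L$ be scattered. Then every $L^n$ is scattered, and so is $L^\sharp$. Also, $L^\sharp$ is separable if and only if $L$ is. If $C(L^\sharp)$ has the RBCP, then $L$ is countably tight by the first part and separable by (Q2).

Conversely, let $L$ be separable and countably tight. Each $L^n$ is countably tight by (Q3). A set accumulating at $\infty$ meets infinitely many $L^n$, so it contains a sequence converging to $\infty$. Thus $L^\sharp$ is countably tight. By (Q1) and Theorem A, $C(L^\sharp)$ has the RBCP.

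Finally, $H$ is separable and scattered, and it is not countably tight because it contains $[0,\omega_1]$. ∎

## 5. Proof of Theorem D

Haydon [8, 9] showed that $C_0(T)$ has neither a strictly convex nor a Gâteaux smooth equivalent norm when $T$ is a suitable Baire tree. As observed in [12, Section 4], $C(K)$ always has a strictly convex norm when $K$ is separable, which obstructs a direct adaptation of his argument.

We keep Haydon's idea of stabilizing convex functions along a Baire tree. We apply it to countably many convex functions on a quotient space, defined by infima that need not be attained. The Bishop–Phelps theorem then produces an actual point of non-smoothness.

### 5.1. Trees

For a node $t$ of a tree $(T,\preceq)$, write $[0,t]=\{s:s\preceq t\}$. We give $T$ the interval topology. A set $U\subseteq T$ is an *upper set* if $w\in U$ and $w\preceq v$ imply $v\in U$. It is *cofinal* if every node has an extension in $U$.

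Call a nonempty tree *admissible* if:

* it is Hausdorff, and every $[0,t]$ is countable;
* every node has infinitely many immediate successors;
* it is *Baire*: every countable intersection of cofinal upper sets is cofinal.

Put $e_t=\mathbf 1_{[0,t]}\in C_0(T)$. Suppose that $w_k$ are distinct immediate successors of $v$, and that $v_k\succeq w_k$. Then the functions $e_{v_k}-e_v$ are bounded and disjointly supported, so
$$e_{v_k}\to e_v\quad\text{weakly}.\tag{4}$$
For a limit node $t$, the notation $r\uparrow t$ refers to limits along the directed set $\{r:r\prec t\}$.

**Lemma 4.** *Let $T$ be admissible. Let $p_j:C_0(T)\to\mathbb R$, $j\in\omega$, be convex and Lipschitz on bounded sets. Then there are a limit node $t$ and a node $u\succ t$ such that, for all $j$, all $z\in\overline{\operatorname{span}}\{e_s:s\prec t\}$ and all $a,b\in\mathbb R$,*
$$p_j(z+(a+b)e_u)\le p_j(z+ae_t+be_u),\tag{5}$$
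$$\liminf_{r\uparrow t}\,p_j(z+ae_r+be_u)\le p_j(z+ae_t+be_u).\tag{6}$$

*Proof.* Let $Q_s$ be the countable set of rational linear combinations of $\{e_r:r\preceq s\}$. For $s\in T$, $j\in\omega$, $z\in Q_s$ and $a,b,c\in\mathbb Q$, consider the upper sets
$$U^1=\{w:\ p_j(z+ae_r+be_v)>c\text{ whenever }w\preceq r\preceq v\},$$
$$U^2=\{w:\ \text{there is $r$ with }s\prec r\preceq w\text{ such that }p_j(z+ae_r+be_v)\le c\text{ for all }v\succeq w\}.$$
For fixed $s$, these sets form a countable family $\mathcal U_s$.

Call a limit node $t$ *reflecting* if, whenever $s\prec t$ and $U\in\mathcal U_s$ contains a node $\succeq t$, the set $U$ also contains a node $\prec t$.

**Step 1: every node has a reflecting node strictly above it.**

For an upper set $U$, let $U^\dagger$ consist of $U$ together with the nodes that have no extension in $U$. This is a cofinal upper set. By the Baire property, so is
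$$D_r=\bigcap\{U^\dagger:U\in\mathcal U_s,\ s\preceq r\}.$$

Given $s_0\in T$, define
$$G_0=\{v:v\succeq s_0\},\qquad G_{n+1}=\{v:\ \text{there is $r\in G_n$ with $r\prec v$ and $v\in D_r$}\}.$$
By induction, each $G_n$ is an upper set, and every node $\succeq s_0$ has an extension in $G_n$. Applying the Baire property to the sets $G_n^\dagger$, we obtain $v\succeq s_0$ that lies in every $G_n$.

Let $r_n$ be the least element of $G_n\cap[0,v]$. There is $r\in G_n$ with $r\prec r_{n+1}$ and $r_{n+1}\in D_r$. By minimality, $r_n\preceq r$. Hence $r_n\prec r_{n+1}$ and $r_{n+1}\in D_{r_n}$. Let $t$ be the supremum of the $r_n$ in $[0,v]$. It is a limit node, and $t\succ s_0$.

Let $s\prec t$, and suppose that $U\in\mathcal U_s$ contains a node $\succeq t$. Choose $n$ with $s\preceq r_n$. Then $r_{n+1}$ lies in $U^\dagger$ and has an extension in $U$. So $r_{n+1}\in U$. Thus $t$ is reflecting.

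**Step 2.** *Let $t$ be reflecting, $s\prec t\preceq u$, $z\in Q_s$ and $a,b,c\in\mathbb Q$. If $p_j(z+ae_t+be_u)\le c$, then $p_j(z+(a+b)e_v)\le c$ for every $v\succeq t$.*

The hypothesis shows that the corresponding set $U^1$ contains no node $\prec t$. So it contains no node $\succeq t$. Fix $v\succeq t$ and distinct immediate successors $w_k$ of $v$. Since $w_k\notin U^1$, there are $w_k\preceq r_k\preceq v_k$ with
$$p_j(z+ae_{r_k}+be_{v_k})\le c.$$
By (4), the arguments converge weakly to $z+(a+b)e_v$. Continuous convex functions are weakly lower semicontinuous, which proves the claim.

**Step 3.** By Step 1, fix reflecting nodes $t\prec u$. Since each $p_j$ is Lipschitz on bounded sets, it suffices to prove (5) and (6) for rational $a,b$ and $z\in\bigcup_{s\prec t}Q_s$.

Take a rational $c>p_j(z+ae_t+be_u)$ and any $s\prec t$ with $z\in Q_s$. Step 2 with $v=u$ gives $p_j(z+(a+b)e_u)\le c$. As $c$ is arbitrary, (5) follows.

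Next apply Step 2 to the reflecting node $u$, the function $z+ae_t\in Q_t$ and the coefficients $(0,b)$. This gives
$$p_j(z+ae_t+be_v)\le c\qquad(v\succeq u).$$
So $u$ belongs to the set $U^2\in\mathcal U_s$ with parameters $j,z,a,b,c$, as witnessed by $r=t$. Since $t$ is reflecting, $U^2$ contains some $w\prec t$. Taking $v=u$ in the definition of $U^2$, we obtain $r$ with
$$s\prec r\prec t,\qquad p_j(z+ae_r+be_u)\le c.$$
The node $s$ can be taken arbitrarily high below $t$, and $c$ is arbitrary. This proves (6). ∎

### 5.2. An extension of Haydon's theorem

The case $E=\{0\}$ of the next result is due to Haydon.

**Theorem 5.** *Let $T$ be an admissible tree. Let $E$ be a closed subspace of a Banach space $X$ such that $E^*$ is separable and $X/E$ contains an isomorphic copy of $C_0(T)$. Then $X$ has no equivalent Gâteaux smooth norm.*

*Proof.* Passing to a subspace of $X$, we may assume that there is a bounded linear surjection $q:X\to C_0(T)$ with kernel $E$. Let $\|\cdot\|$ be any equivalent norm on $X$. Choose $\mu_j\in X^*$, $j\in\omega$, whose restrictions to $E$ are dense in $E^*$. Define
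$$p_j(f)=\inf\{\|x\|^2-\mu_j(x):qx=f\}\qquad(f\in C_0(T)).$$
Each $p_j$ is convex and bounded below by $-\|\mu_j\|^2/4$. By the open mapping theorem, it is bounded above on bounded sets. Hence it is Lipschitz on bounded sets.

Take $t\prec u$ from Lemma 4, and put
$$Z=\overline{\operatorname{span}}\{e_s:s\prec t\},\qquad Y_0=Z\oplus\mathbb Re_u,\qquad W_0=Y_0\oplus\mathbb Re_t.$$
These sums are direct because members of $Z$ vanish at $t$ and at $u$. Let $Y=q^{-1}(Y_0)$ and $W=q^{-1}(W_0)$. Fix $d$ with $qd=e_t$, so that $W=Y\oplus\mathbb Rd$.

**Two norm-preserving extensions.** Let $\nu\in Y_0^*$. The limit $\lim_{r\uparrow t}\nu(e_r)$ exists, since $\nu$ is the restriction of a Radon measure on $T$. Extend $\nu$ to $\nu^1,\nu^2\in W_0^*$ by
$$\nu^1(e_t)=\nu(e_u),\qquad\nu^2(e_t)=\lim_{r\uparrow t}\nu(e_r),$$
and put $\lambda(\nu)=\nu^1(e_t)-\nu^2(e_t)$. For $j\in\omega$, consider
$$\psi=\mu_j|_Y+\nu\circ q\in Y^*,\qquad\varphi^i=\mu_j|_W+\nu^i\circ q\in W^*\quad(i=1,2).\tag{7}$$
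Both $\varphi^i$ extend $\psi$, and $(\varphi^1-\varphi^2)(d)=\lambda(\nu)$. We claim that $\|\varphi^1\|=\|\varphi^2\|=\|\psi\|$.

Every bounded functional $\chi$ on a normed space satisfies $\frac14\|\chi\|^2=\sup_x(\chi(x)-\|x\|^2)$. Taking this supremum first over each fibre of $q$ gives
$$\tfrac14\|\psi\|^2=\sup_{f\in Y_0}\big(\nu(f)-p_j(f)\big),\qquad\tfrac14\|\varphi^i\|^2=\sup_{f\in W_0}\big(\nu^i(f)-p_j(f)\big).$$

Let $f=z+ae_t+be_u\in W_0$, with $z\in Z$. The functions $f'=z+(a+b)e_u$ and $f_r=z+ae_r+be_u$, for $r\prec t$, lie in $Y_0$. They satisfy $\nu^1(f)=\nu(f')$ and $\nu^2(f)=\lim_{r\uparrow t}\nu(f_r)$. By (5) and (6),
$$\nu^1(f)-p_j(f)\le\nu(f')-p_j(f')\le\tfrac14\|\psi\|^2,$$
$$\nu^2(f)-p_j(f)\le\limsup_{r\uparrow t}\big(\nu(f_r)-p_j(f_r)\big)\le\tfrac14\|\psi\|^2.$$
This proves the claim.

**The functionals $\psi$ in (7) are dense in $Y^*$.** Given $\chi\in Y^*$ and $\varepsilon>0$, choose $j$ with $\|\chi|_E-\mu_j|_E\|<\varepsilon$. Extend this difference to $\rho\in Y^*$ with $\|\rho\|<\varepsilon$. Then $\chi-\mu_j|_Y-\rho$ vanishes on $E$, so it equals $\nu\circ q$ for some $\nu\in Y_0^*$.

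**A point of non-smoothness.** Let $S$ be the set of $\chi\in Y^*$ that have two norm-preserving extensions to $W$ whose values at $d$ differ by at least $1$. Clearly $0\notin S$.

The set $S$ is norm closed. Indeed, given a convergent sequence in $S$, pass to a subsequence along which the values at $d$ of both extensions converge. Since $W=Y\oplus\mathbb Rd$, the extensions then converge in norm.

Let $\tau\in Y_0^*$ be evaluation at $u$. Then $\lambda(\tau)=1$. As $\lambda$ is linear, every $\nu\in Y_0^*$ satisfies $|\lambda(\nu)|\ge1$ or $|\lambda(\nu+2\tau)|\ge1$. Thus, for each $\psi$ in (7), either $\psi$ or $\psi+2\tau\circ q$ belongs to $S$. By density and closedness,
$$Y^*=S\cup(S-2\tau\circ q).$$
Therefore $S$ has nonempty interior.

By the Bishop–Phelps theorem, some $\chi\in S$ attains its norm at a unit vector $y\in Y$. Extend its two norm-preserving extensions from $W$ to $X$ without changing their norms, and divide by $\|\chi\|$. We obtain two distinct norm-one functionals on $X$ that take the value $1$ at $y$. So $\|\cdot\|$ is not Gâteaux differentiable at $y$. ∎

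### 5.3. The compact space

We use a classical tree; see Todorčević [15]. Fix a stationary and co-stationary set $A\subseteq\omega_1$. Let $T$ consist of the countable subsets of $A$ that are closed in $\omega_1$, ordered by end-extension.

This tree has cardinality at most $\aleph_1^{\aleph_0}=\mathfrak c$. Each node has countably many predecessors and infinitely many immediate successors. The tree is Hausdorff, because every upper bound of a chain end-extends the closure of the union of that chain. It has no uncountable chain, because $A$ contains no closed unbounded set.

For completeness, we recall the standard proof that $T$ is Baire. Let $t_0\in T$, and let $G_n$, $n\in\omega$, be cofinal upper sets. Since $A$ is stationary, there is a countable elementary submodel $M$ of a sufficiently large $H(\theta)$ that contains these data and satisfies $\delta=M\cap\omega_1\in A$. Choose $t_0\prec t_1\prec\cdots$, with each $t_n\in M$, such that $t_{n+1}\in G_n$ and $\max t_n\to\delta$. Then $\{\delta\}\cup\bigcup_nt_n$ is an extension of $t_0$ that lies in every $G_n$. So $T$ is admissible.

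By (Q4), there is a scattered, countably tight compactification $K$ of $\omega$ whose remainder is the one-point compactification $T\cup\{\infty\}$. The space $K$ is separable, so $C(K)$ has the RBCP by (Q1) and Theorem A.

Let $X=\{x\in C(K):x(\infty)=0\}$. By Tietze's theorem, restriction to $T$ maps $X$ onto $C_0(T)$. Its kernel is $c_0$, which has separable dual. By Theorem 5, $X$ has no equivalent Gâteaux smooth norm. Hence neither does $C(K)$. This proves Theorem D. ∎
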